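# Essential Self-Adjointness of the Evolution Operators of Bianchi I, II and IX Loop Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the question, listed as open by Ashtekar and Singh, of whether the evolution operators of the anisotropic models of loop quantum cosmology are essentially self-adjoint. For Bianchi I we prove that this holds on every superselection sector. For Bianchi II and IX we prove it for every volume lattice and almost every anisotropy sector. Any nonnegative cosmological constant is allowed. The mechanism is Anderson localization in the volume, caused by the arithmetic of the difference equation. We also show that the volume of a normalizable Bianchi I state grows, in probability, more slowly than any power of the scalar field time.

## 1 Introduction

In loop quantum cosmology a massless scalar field $T$ serves as a clock, and the Hamiltonian constraint takes the Klein–Gordon form
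$$\partial_T^2\Psi+\Theta\Psi=0. \tag{1}$$
Here $\Theta$ is a symmetric difference operator whose coefficients grow like the square of the volume. The physical inner product and the evolution are built from a spectral resolution of $\Theta$. The quantization determines this resolution uniquely only if $\Theta$ is essentially self-adjoint.

For the flat isotropic model [1], Kamiński and Lewandowski proved essential self-adjointness when the cosmological constant is nonpositive [2]. It fails for a positive cosmological constant below a critical value [3]. An early anisotropic scheme, built from commuting one-dimensional operators, was analyzed in [4].

The present "improved dynamics" for Bianchi I, II and IX was constructed in [5, 6, 7]. Its holonomies do not commute, and its sectors are dense in the anisotropy variables. For Bianchi I, self-adjoint extensions exist [8], and the vacuum constraint has been solved as a recursion in the volume [9]. Ashtekar and Singh list essential self-adjointness for all three models as an important open question [10]. A passing remark in the earlier paper [7] treats Bianchi I as settled, but we know of no proof.

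We answer the question for Bianchi I in full (Theorem VII). For Bianchi II and IX we answer it outside a Lebesgue-null set of sectors (Theorems IX and X). This suffices for Hilbert spaces formed as Lebesgue direct integrals of sectors, as proposed in [11]. We do not decide whether the exceptional sets are empty.

The description of the anisotropy shifts by characters appears in [9]. Our arithmetic argument uses an idea of Cassels [12]. The Green function estimates use the fractional moment method [13, 14], with averaging of determinants as in [15] and blocking intervals as in [16]. Measuring solution spaces by a von Neumann trace goes back to Atiyah [17].

Section 2 defines the operators, and Section 3 treats an auxiliary random matrix. Section 4 gives a general criterion and the estimates needed to verify it. Sections 5–7 treat the three models, and Section 8 discusses the results.

## 2 The Evolution Operators

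The kinematical space is $\ell^2((0,\infty)^3)$, with orthonormal basis $|\lambda_1,\lambda_2,\lambda_3\rangle$ and volume variable $v=2\lambda_1\lambda_2\lambda_3$. Let $S_j$ be the isometry that multiplies the label $\lambda_j$ by $(v+2)/v$. For $\{j,k,l\}=\{1,2,3\}$, put
$$s_j=\frac{S_j-S_j^*}{2i},\qquad f=\sqrt{v+1}-\sqrt{|v-1|},\qquad A_j=c_j\Big(\frac{\lambda_k\lambda_l}{\lambda_j}\Big)^2 .$$
The vector $(c_1,c_2,c_3)$ is $(0,0,0)$, $(c,0,0)$ or $(c,c,c)$, with $c>0$, for types I, II and IX respectively. Up to a positive factor, the operator in the ordering of [7, 9] is
$$\Theta=\frac12\sum_{j\ne k}\sqrt v\,s_j\,v\,s_k\sqrt v+\sum_j v^2A_j\,fs_jf+V-\Lambda v^2, \tag{2}$$
$$V=\kappa\Big(2\sum_{j<k}A_jA_k-v^4f^8\sum_jA_j^2\Big).$$
Its domain consists of the finitely supported vectors. It is symmetric, since $v^2A_j$ commutes with $s_j$.

We have included a cosmological term $\Lambda\ge0$. The constant $\kappa$ equals $(1+\gamma_{\rm BI}^2)/4$, where $\gamma_{\rm BI}$ is the Barbero–Immirzi parameter. We use only $\kappa>1/4$.

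Fix $\epsilon\in(0,2]$ and set
$$v_n=\epsilon+2n,\qquad \ell_n=\log(v_{n+1}/v_n),\qquad x=(\log\lambda_2,\log\lambda_3).$$
The operators $S_1,S_2,S_3$ raise the *level* from $n$ to $n+1$ and translate $x$ by $0$, $(\ell_n,0)$ and $(0,\ell_n)$ respectively. Let $\Gamma\subset\mathbb R^2$ be the countable group generated by these translations. The spaces
$$\mathcal H_{\epsilon,x^*}=\ell^2\big(\mathbb N_0\times(x^*+\Gamma)\big)$$
reduce $\Theta$, and we call them *sectors*. Each row of $\Theta$ has a bounded number of nonzero entries. The factor $v^4f^8$ is bounded above and away from zero on a sector, and is at least $1$ for $v\ge1$.

Conjugation by $(-1)^n$ reverses the sign of the second term of (2), so that sign is immaterial. Complex conjugation followed by $(-1)^n$ commutes with $\Theta$. Hence $\Theta$ is essentially self-adjoint on a sector if and only if the difference equation $(\Theta+i)\psi=0$ has no nonzero square-summable solution there.

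Call a large integer $N$ *admissible* if, with $L=\lfloor\log^2N\rfloor$, the numbers $\ell_n$ with $|n-N|\le L+3$ are linearly independent over $\mathbb Q$.

**Theorem I:** For every $\epsilon$ and all sufficiently large $X$, there is an admissible $N\in[X,2X]$.

**Proof:** Put $b=\epsilon/2$. It suffices to find $\lceil3\log^2X\rceil$ consecutive integers $n\in[X,2X]$ for which the numbers $n+b$ are multiplicatively independent. This is automatic if $b$ is transcendental.

Otherwise let $F\in\mathbb Z[t]$ be the primitive minimal polynomial of $-b$, and put $Y=\log^3X$. Call an integer *smooth* if it has no prime factor above $Y$.

Suppose a prime $p>Y$ divides $F(n)$. For large $X$, it does not divide the leading coefficient of $F$. So $n+b$ has positive valuation at a prime ideal of $\mathbb Q(b)$ above $p$, while $n'+b$ is a unit at that ideal whenever $0<|n'-n|<p$. Thus $n+b$ occurs in no multiplicative relation within our interval. It remains to show that $F(n)$ is smooth for only $o(X/\log^2X)$ integers $n\in[X,2X]$.

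A smooth $F(n)$ has a smooth divisor $m\in(X^{1/2},YX^{1/2}]$. The number $\rho(m)$ of roots of $F$ modulo $m$ is multiplicative. It is bounded on prime powers, because $F$ is primitive with nonzero discriminant [18]. With $\sigma=1/\log Y$, the number of integers in question is therefore at most
$$2X\sum_m\frac{\rho(m)}m\le 2X^{1-\sigma/2}\prod_{p\le Y}\Big(1+C\sum_{k\ge1}p^{-k(1-\sigma)}\Big)\le CX e^{-\log X/(2\log Y)}(\log Y)^C .$$
This is $o(X/\log^2X)$. $\square$

## 3 Green Functions for Random Phases

Attach independent, uniformly distributed unimodular numbers $u_1(n),u_2(n),u_3(n)$ to each *bond* $n$, which joins the sites $n,n+1\in\mathbb Z$. Let $\sigma_j$ be the matrix whose nonzero entries are
$$\sigma_j(n+1,n)=\frac{u_j(n)}{2i},\qquad \sigma_j(n,n+1)=-\frac1{2i\,u_j(n)} .$$
For $\alpha\in[0,\infty)^3$ define
$$h_\alpha=\frac12\sum_{j\ne k}\sigma_j\sigma_k+\sum_j\alpha_j\sigma_j+\kappa\Big(2\sum_{j<k}\alpha_j\alpha_k-\sum_j\alpha_j^2\Big)-\Lambda .$$
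The entries of the first term at $(n+2,n)$ and $(n,n)$ are respectively
$$-\frac18\sum_{j\ne k}u_j(n+1)u_k(n),\qquad \frac18\sum_{j\ne k}\Big(\frac{u_j(n)}{u_k(n)}+\frac{u_j(n-1)}{u_k(n-1)}\Big). \tag{3}$$

An *$\eta$-deformation* of $h_\alpha$ is a matrix $h=h'+it$ with $0<t\le\eta$ and $h'$ Hermitian. Each entry of $h'$ must be a combination of the monomials in the phases that occur in that entry for general $\alpha$. Its coefficients may depend on $n$, and must lie within $\eta$ of those of $h_\alpha$. For a finite interval $I$, let $G_I$ be the inverse of the restriction of $h$ to $I$.

A *block* is an interval $[p,q]$ of 8 or 16 sites. Its *edge sites* are $p,p+1,q-1,q$, and its *inner bonds* are $p+1,\dots,q-2$. An entry that depends on an inner bond has both indices in the block. For a union of blocks $B$, let $\mathbb E_B$ denote averaging over the inner bonds.

**Theorem II:** There is an absolute constant $s\in(0,1/2)$ with the following property. If $\alpha$ has a zero component, there are $\eta,C>0$ such that
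$$\mathbb E_B\|1_BG_I1_B\|^{2s}\le C .$$
This holds for every $\eta$-deformation of $h_\alpha$, every union $B\subset I$ of one or two disjoint blocks, and all values of the remaining phases.

**Proof:** We may assume $\alpha_3=0$. Let $h_B$ be the direct sum of the restrictions of $h$ to the blocks. Schur's formula gives $1_BG_I1_B=(h_B+\Sigma)^{-1}$. Here $\Sigma$ is supported on the edge sites, is independent of the inner bonds, and satisfies $\operatorname{Im}\Sigma\ge0$.

The matrix $W=(\Sigma-i)(\Sigma+i)^{-1}$ is the direct sum of a contraction on the edge sites and $-1$ on the other sites. Moreover,
$$(h_B+\Sigma)^{-1}=(1-W)D^{-1},\qquad D=h_B(1-W)+i(1+W).$$
The norm of this inverse is thus at most $C/|\det D|$.

We claim that for $h=h_\alpha$ and every contraction $W$ of this form, $\det D$ is a nonzero Laurent polynomial in the inner phases. To prove this we may use complex values. In each block, put
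$$u=(1,-1-8i/\zeta,\zeta)$$
on the bonds $p+2$ and $p+4$, and $u=(1,-1,1)$ on the other inner bonds. If one of two adjacent bonds carries $(1,-1,1)$, the first expression in (3) equals $-u_2/4$, evaluated on the other bond. Hence, as $\zeta\to\infty$,
$$h_B\longrightarrow h^0+i1_J .$$
Here $J$ is the union of the intervals $[p+2,p+5]$, and $h^0$ is Hermitian, with nonzero second off-diagonals within each block.

Suppose $D\phi=0$ in this limit, and put $\psi=(1-W)\phi$. Then
$$0=\operatorname{Im}\langle\psi,D\phi\rangle=\|1_J\psi\|^2+\|\phi\|^2-\|W\phi\|^2,$$
so $\psi$ vanishes on $J$. At non-edge sites the equation reads $h_B\psi=0$. This recursion propagates the four consecutive zeros through each block, giving $\psi=0$. Then $(1+W)\phi=0$ too, so $\phi=0$. This proves the claim.

By compactness in $W$ and in the finitely many other phases entering $h_B$, the largest coefficient of $\det D$ is bounded away from zero in modulus. This persists for small $\eta$. The degree and the number of variables are bounded. For such polynomials, $\int|\det D|^{-2s}$ is uniformly bounded if $s$ is small in terms of the degree. To see this, factor in one variable at a time. $\square$

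Call $\alpha$ *regular* if it has a zero component and some choice of phases, constant in $n$, makes $h_\alpha\le-c'<0$. When $\alpha_3=0$, each of the following conditions implies regularity.

1. $\max_j\alpha_j\le1/4$. For $u=(1,e^{2\pi i/3},e^{4\pi i/3})$, the first term of $h_\alpha$ equals $-3/4$, so $h_\alpha\le-1/4$.
2. $\beta:=\alpha_1-\alpha_2\ne0$. For $u=(1,-1,1)$,
$$h_\alpha=-\sigma_1^2+\beta\sigma_1-\kappa\beta^2-\Lambda\le-(\kappa-\tfrac14)\beta^2 .$$

**Theorem III:** Let $\mathcal A$ be a compact set of regular vectors. There are $\eta,\mu,C>0$ such that
$$\mathbb E|G_I(n,m)|^s\le Ce^{-2\mu s|n-m|}$$
for all $\eta$-deformations of $h_\alpha$ with $\alpha\in\mathcal A$, all $I$ with $|I|\ge16$, and all $n,m\in I$.

**Proof:** By compactness it suffices to treat one $\alpha$. Any two sites of $I$ lie in one block or in two disjoint blocks, so Theorem II gives the bound without the exponential factor.

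Let $\mathcal G_I$ be the $2\times2$ corner of $G_I$ joining the first two and last two sites. Let $g(r)$ be the supremum of $\mathbb E\|\mathcal G_I\|^s$ over deformations and intervals of length $r$. If $I$ is divided into consecutive intervals $I_1,J,I_2$ of length at least two, then
$$G_I(I_1,I_2)=G_{I_1}\,h(I_1,J)\,G_I(J,J)\,h(J,I_2)\,G_{I_2}, \tag{4}$$
$$G_I(I_1,I_2)=G_I(I_1,I_1)\,h(I_1,J)\,G_J\,h(J,I_2)\,G_{J\cup I_2}(I_2,I_2). \tag{5}$$
Take $|J|=8$ in (4) and average over its inner bonds. The two outer Green functions are independent of these bonds and of each other. Thus
$$g(r_1+8+r_2)\le C_1g(r_1)g(r_2). \tag{6}$$
The constants obtained so far remain valid when $\eta$ is decreased.

Fix $\delta>0$. At the phases that make $h_\alpha$ negative definite, $\|\mathcal G_J\|$ tends to zero as $|J|\to\infty$, by the Neumann series for a definite band matrix. Fix a sufficiently large length and then decrease $\eta$. For every deformation and every interval $J$ of that length, $\|\mathcal G_J\|\le\delta$ now has probability at least some $p_0>0$.

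Place $k$ such intervals in a long interval $I$, separated from each other and from its ends by at least 16 sites. Condition on all bonds touching them. If one of them has $\|\mathcal G_J\|\le\delta$, use it in (5). Apply Cauchy–Schwarz and Theorem II, with blocks of length 8 at both ends of $I_1$ and of $I_2$. The conditional mean of $\|\mathcal G_I\|^s$ is then at most $C\delta^s$. If there is no such interval, Theorem II bounds it by $C$. Hence
$$g(r)\le C\delta^s+C(1-p_0)^k$$
for all large $r$. Choosing $\delta$ and then $k$, we get $C_1g(r)\le1/2$ for all large $r$. By (6), $g$ decays exponentially.

Finally, let $m-n\ge32$. End $I_1$ at $\max(n,\min I+7)$ and begin $I_2$ at $\min(m,\max I-7)$. Then $n$ and $m$ lie in the blocks of length 8 adjacent to $J$. Condition on the bonds touching $J$ and use (5) as before. This gives $\mathbb E|G_I(n,m)|^s\le Cg(|J|)$, with $|J|\ge m-n-15$. The case $n-m\ge32$ is symmetric. $\square$

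Call a configuration of phases *$M$-good* on $I$ if $|G_I(n,m)|\le Me^{-2\mu|n-m|}$ for all $n,m\in I$. Markov's inequality gives
$$\mathbb P(\text{not $M$-good})\le C|I|^2M^{-s}. \tag{7}$$
Conjugation by a diagonal unitary divides all three phases on each bond by $u_1$. Thus (7) also holds when $u_1\equiv1$ and only $u_2,u_3$ are random.

## 4 Covariant Operators and a Self-Adjointness Criterion

The coefficients of $\Theta$ depend on $x$ only through the *position* $y=\pi x\in\mathbb R^d$. For type I, $d=0$. For type II, $d=1$ and $y=\log(\lambda_2\lambda_3)$. For type IX, $d=2$ and $y=x$. We give $\mathbb R^0$ measure one. We treat all sectors with a given $\epsilon$ together on
$$\mathcal K=L^2\big(\mathbb R^d,dy^*;\ell^2(\mathbb N_0\times\Gamma)\big).$$
In the fibre over $y^*$, the site $\xi=(n,\gamma)$ has position $y^*+\pi\gamma$.

Let $\mathcal M$ be the von Neumann algebra of bounded measurable families $O(y^*)$ satisfying
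$$O(y^*)\big((n,\gamma+\beta),(n',\gamma'+\beta)\big)=O(y^*+\pi\beta)\big((n,\gamma),(n',\gamma')\big),\qquad\beta\in\Gamma .$$
By translation invariance of Lebesgue measure,
$$\tau(O)=\sum_n\int O(y^*)\big((n,0),(n,0)\big)\,dy^*$$
is a faithful normal trace on $\mathcal M$. The projection onto a measurable set of pairs $(n,y)$ has trace equal to the measure of that set.

For a projection $Z\in\mathcal M$, we say that the condition $Z\psi=0$ has *cost* $\tau(Z)$. Costs are subadditive, since $\tau(Z\vee Z')\le\tau(Z)+\tau(Z')$. A *deficiency vector* is a $\psi\in\mathcal K$ solving $(\Theta+i)\psi=0$ in almost every fibre. For a real function $X(n,y)$, put
$$\mathcal J_X(\psi)=\int dy^*\sum_{\xi,\xi'}|X(\xi)-X(\xi')|\,|\Theta(\xi,\xi')|\,|\psi(\xi)|\,|\psi(\xi')| .$$

**Theorem IV:** Let $0\le X_k\le1$ tend pointwise to $1$, and let the rows of $\Theta$ be bounded on the support of each $X_k$. Suppose there are projections $Z_k\in\mathcal M$ with $\tau(Z_k)\to0$ such that, uniformly over deficiency vectors with $Z_k\psi=0$,
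$$\mathcal J_{X_k}(\psi)\le o(1)\|\psi\|^2+C\|1_{|y|\ge k}\psi\|^2 .$$
Then $\Theta$ is essentially self-adjoint in almost every fibre.

**Proof:** The projection $P$ onto the deficiency vectors is covariant. It is measurable by Gram–Schmidt applied to the columns of $\Theta-i$. Thus $P\in\mathcal M$.

Put $P_k=P\wedge(1-Z_k)$. The projection $P-P_k$ is equivalent to a subprojection of $Z_k$, so its trace tends to zero. Testing on vectors $1_B(y^*)\delta_\xi$ with $|B|<\infty$ shows that $P_k\to P$ strongly.

Let $\psi=P\psi$ and $\psi_k=P_k\psi$. The imaginary part of $\langle X_k\psi_k,(\Theta+i)\psi_k\rangle=0$ gives
$$\langle\psi_k,X_k\psi_k\rangle\le\tfrac12\mathcal J_{X_k}(\psi_k).$$
The left side tends to $\|\psi\|^2$ and the right side to zero. Hence $P=0$. $\square$

From now on $N$ is large and admissible, $I=[N-L,N+L]$, and $I^+=[N-L-2,N+L+2]$. Write
$$\alpha_j(y)=A_j(N,y)/v_N,\qquad a(y)=\max_j\alpha_j(y).$$
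Our cutoffs will vanish above level $N$. Consider the pairs in $\mathcal J_X$ with one site above that level. If their positions lie in a set $\mathcal Y$, they contribute at most
$$CN^2\sum_{|n-N|\le2}\big\|(1+a)^{1/2}1_{\{n\}\times\mathcal Y}\,\psi\big\|^2 . \tag{8}$$
The next two theorems estimate this expression.

Regard each matrix element of $v_N^{-2}(\Theta+i)$ as a function of the level and position of its lower site. Freezing that position at $y_0$, and replacing the translations by phases, gives a matrix $h$ on $I^+$. If $a(y_0)$ is bounded, $h$ is an $O(L/N)$-deformation of $h_{\alpha(y_0)}$.

A *cell* is a half-open cube $Q\subset\mathbb R^d$ whose side $w$ is a positive integer multiple of $\ell_{N+L+3}$. We write $|\partial Q|=0,\,2,\,4w$ for $d=0,1,2$ respectively.

**Theorem V:** Suppose the matrix $h$ frozen at a point of a cell $Q$ satisfies the hypotheses of Theorem III. Suppose the unfrozen coefficients on levels in $I^+$ vary by at most $\omega$ over $Q$. If $M\ge1$ and $M\omega$ is sufficiently small, there are conditions of cost at most
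$$CL\big(|Q|L^2M^{-s}+|\partial Q|/N\big) \tag{9}$$
under which every deficiency vector satisfies
$$\|1_{\{n\}\times Q}\psi\|\le CMe^{-\mu L}\|1_{I^+\times Q}\psi\|,\qquad |n-N|\le2 . \tag{10}$$

**Proof:** Let $\Gamma_Q\subset\Gamma$ be $\{0\}$, $w\mathbb Z\times\{0\}$ or $w\mathbb Z^2$ for $d=0,1,2$ respectively. Define a unitary $\widetilde T_\beta$ on the sites with positions in $Q$ as follows: translate by $\beta$, and then by the unique element of $\Gamma_Q$ that returns the position to $Q$. These unitaries form a representation of $\Gamma$. On a single level they belong to $\mathcal M$, with trace $|Q|$ if $\beta\in\Gamma_Q$ and zero otherwise.

Put $U_1(n)=1$, $U_2(n)=\widetilde T_{(\ell_n,0)}$ and $U_3(n)=\widetilde T_{(0,\ell_n)}$ for $n\in I^+$. Since $N$ is admissible, every nontrivial monomial in the $U_2(n),U_3(n)$ has trace zero. Their joint spectral distribution is therefore $|Q|$ times Haar measure. Let $\Pi$ be their spectral projection onto the configurations that are not $M$-good on $I$.

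On the levels in $I^+$, a matrix element of $\Theta$ changes the position by at most $r=C/N$. We impose two conditions.

1. On these levels, $\psi$ vanishes within distance $r$ of $\partial Q$.
2. For $n\in I$, the vector $\phi(n)=1_{\{n\}\times Q}\psi$ satisfies $\Pi\phi(n)=0$.

By (7), their cost is at most (9).

Consider the equation for $\psi$ at a site of $I\times Q$. If a translation leaves $Q$, then $\psi$ vanishes both at the translated site and at its periodic image. We may therefore replace all translations by the $\widetilde T_\beta$. Freezing the coefficients gives
$$\Big\|\sum_mh(U)(n,m)\phi(m)\Big\|\le C\omega\max_{|m-n|\le2}\|\phi(m)\|,\qquad n\in I. \tag{11}$$
Move the terms with $m\notin I$ to the other side and apply $(1-\Pi)G_I(U)$. Its entries have norm at most $Me^{-2\mu|n-m|}$. For $z=\max_{n\in I}e^{-\mu|n-N|}\|\phi(n)\|$, this yields
$$z\le CM\omega z+CMe^{-\mu L}\max_{m\in I^+}\|\phi(m)\| .$$
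Absorbing the first term proves (10). $\square$

Since $e^{-\mu L}$ decays faster than every power of $N$, so does the factor in (10) whenever $M$ is a fixed power of $N$.

A *move* is a passage between two sites joined by a nonzero matrix element of $\Theta$.

**Theorem VI:** For each $\nu>0$ there is $K$ with the following property. Suppose that for every $y\in\mathcal Y$ we have $a(y)\ge K$, and
$$V\le-\nu\,a(y)^{3/2}v^2$$
at all sites within $L$ moves of $(n,y)$, $|n-N|\le2$. Then (8) is $o(1)\|\psi\|^2$ for every deficiency vector.

**Proof:** Within $L$ moves, each $\log(A_j/v)$ with $c_j\ne0$ changes by $O(L/N)$. The off-diagonal entries are thus at most $Cav^2$ in modulus, where $a=a(y)$. For large $K$, the equation bounds $|\psi|$ at each of these sites by $a^{-1/4}$ times its maximum over the neighbouring sites.

Iterate $L$ times. Each site is reached from at most $D^L$ starting sites, where $D$ is a constant. Hence (8) is at most $CN^2D^LK^{1-L/2}\|\psi\|^2$. Take $K>(eD)^2$. $\square$

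## 5 The Bianchi I Model

**Theorem VII:** The Bianchi I operator is essentially self-adjoint on every sector, and hence on the whole kinematical space.

**Proof:** Take $X=1_{n\le N}$, so that $\mathcal J_X$ is bounded by (8). Apply Theorem V with $Q=\mathbb R^0$, $\mathcal A=\{0\}$, $\omega=0$ and $M=N$. The cost is $O(L^3N^{-s})$, and (8) is at most $CN^4e^{-2\mu L}\|\psi\|^2$. Theorems I and IV apply. Since $d=0$, there is a single fibre, and it represents every sector with the given $\epsilon$. $\square$

The same estimate restricts the expansion of the universe.

**Theorem VIII:** For Bianchi I there is $b=b(\Lambda)>0$ such that every kinematical vector $\psi$ satisfies
$$\lim_{|T|\to\infty}\Big\|1_{\log v>b\sqrt{\log|T|}}\;e^{iT\sqrt{|\Theta|}}\psi\Big\|=0 .$$

**Proof:** By density we may work in one sector and assume $\psi=E\psi$. Here $E$ is the spectral projection of $\Theta$ for $\{0\}\cup\{t:R^{-1}\le|t|\le R\}$, for some $R>1$. Put $H=\Theta E$, and choose a real $F\in C_c^\infty(\mathbb R)$ that equals $\sqrt{|t|}$ on this set.

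Let $\Pi$ be the projection from the proof of Theorem V, with $M=N$, now acting on all levels. It is a function of the translations, so it commutes with $\Theta$ and with $X=1_{n\le N}$. It tends strongly to zero by (7).

Put $E'=E(1-\Pi)$. The operators $\phi(n)=1_{\{n\}}E'$ satisfy $\Pi\phi(n)=0$ and
$$\sum_mh(U)(n,m)\phi(m)=v_N^{-2}\phi(n)(H+i).$$
This is (11) in operator norm, with $\omega=O(N^{-2})$. The argument following (11) gives $\|\phi(n)\|\le CNe^{-\mu L}$ for $|n-N|\le2$.

For $Y=E'XE'$ we conclude that
$$\|[F(H),Y]\|\le C_F\|[H,Y]\|=C_F\|E'[\Theta,X]E'\|\le CN^4e^{-2\mu L}.$$
The first inequality follows from the Fourier representation of $F$. With $\psi(T)=e^{iTF(H)}\psi$, we get
$$\|X\psi(T)\|^2\ge\langle\psi(T),Y\psi(T)\rangle\ge\|X(1-\Pi)\psi\|^2-C|T|N^4e^{-2\mu L}\|\psi\|^2 .$$
Take $b=\mu^{-1/2}$, and choose an admissible $N$ between $1/5$ and $2/5$ times $e^{b\sqrt{\log|T|}}$. Then $\log v_N\le b\sqrt{\log|T|}$ for large $|T|$, and the right side tends to $\|\psi\|^2$. $\square$

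## 6 The Bianchi II Model

Here $a(y)=\alpha_1(y)=4ce^{4y}/v_N^3$ and $\alpha_2=\alpha_3=0$. All vectors $(\alpha_1,0,0)$ are regular.

**Theorem IX:** For every $\epsilon$, the Bianchi II operator is essentially self-adjoint on $\mathcal H_{\epsilon,x^*}$ for almost every $x^*$.

**Proof:** Take $X=1_{n\le N}\,\theta(y/N)$. Here $\theta$ is Lipschitz, takes values in $[0,1]$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$.

First consider pairs with both levels at most $N$. Only the first term of (2) changes $y$. Its entries are $O(v^2)$, and they change $y$ by $O(1/v)$. These pairs therefore contribute at most $C\|1_{|y|\ge N/2}\psi\|^2$ to $\mathcal J_X$.

The remaining pairs are controlled by (8), with $\mathcal Y=[-3N,3N]$. Put $k=4/s$ and divide $\mathcal Y$ into three parts.

1. **The part where $a>K$.** Since $V\le-\kappa A_1^2$ on the relevant levels, Theorem VI applies for a fixed large $K$.
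2. **The part where $N^{-k}\le a\le K$.** It has length $O(\log N)$. Cover it by disjoint cells of side between $N^{-1/2}$ and $2N^{-1/2}$. Apply Theorem V with $M=N^{1/4}$ and $\omega=O(N^{-1/2})$. The total cost is $O\big((L^3N^{-s/4}+LN^{-1/2})\log N\big)$.
3. **The part where $a<N^{-k}$.** Cover it by one cell of length $O(N)$ on which $a\le2N^{-k}$. Apply Theorem V with $M=N^{k/2}$ and $\omega=O(N^{-k})$. The cost is $O(L^3/N)$.

All costs tend to zero, and under these conditions (8) is $o(1)\|\psi\|^2$. Theorem IV applies along a sequence of admissible $N$. $\square$

## 7 The Bianchi IX Model

In this model the curvature potential nearly cancels along three channels, where the two largest $A_j$ are close. We remove the channels using their small area.

**Theorem X:** For every $\epsilon$, the Bianchi IX operator is essentially self-adjoint on $\mathcal H_{\epsilon,x^*}$ for almost every $x^*$.

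**Proof:** We have $A_1A_2A_3=c^3v^2/4$. On each level, any two of the $\log A_j$ are affine coordinates for $y$, with constant Jacobian. Put $R=N^{16}$ and
$$X=1_{n\le N}\,1_{\max_jA_j\le R}.$$

*Pairs with both levels at most $N$.* If such a pair contributes to $\mathcal J_X$, then $R/C\le\max_jA_j\le CR$ at both sites. Require $\psi$ to vanish at all sites with $n\le N$ in this range at which $|V|\le R^{7/4}$.

To compute the cost, suppose $A_1\ge A_2\ge A_3$. The inequality $|V|\le R^{7/4}$ forces $A_2\ge R/C'$, and hence $A_3=O(1)$. With $t=A_2/A_1$ and $g=v^4f^8$, it follows that
$$|gt^2-2t+g|\le CR^{-1/4}.$$
Both $g$ and $t$ are bounded away from zero. This confines $\log t$ to a set of measure $O(R^{-1/8})$. Summing over levels gives cost $O(NR^{-1/8})=O(N^{-1})$.

At the other sites in this range, the diagonal entry has modulus at least $R^{7/4}/2$, while the off-diagonal entries are $O(NR)$. So $|\psi|$ is at most $CNR^{-3/4}$ times its maximum over the neighbouring sites. Using this at both ends of each pair bounds the contribution to $\mathcal J_X$ by
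$$CNR\,(NR^{-3/4})^2\|\psi\|^2=CN^{-5}\|\psi\|^2 .$$

*Pairs with a site above level $N$.* These are controlled by (8), with $\mathcal Y=\{a\le R\}$. Let $a_1\ge a_2\ge a_3$ be the $\alpha_j(y)$ in decreasing order. Note that $a_3=O(N^{-1/3})$. Fix $\delta\in(0,1/4)$ and divide $\mathcal Y$ into three parts.

1. **The channels**, defined by
$$a_1\ge\delta,\qquad \log(a_1/a_2)\le\delta\min(1,a_1^{-1/4})+N^{-1/4}.$$
Integrating over $\log a_1\in[\log\delta,\log R]$ bounds their area by $C\delta(1+|\log\delta|)+o(1)$, with $C$ independent of $\delta$. Require $\psi$ to vanish there on the five levels $|n-N|\le2$.

2. **The points outside the channels with $a_1>K$.** Within $L$ moves, each $\log(A_j/v)$ changes by $O(L/N)=o(N^{-1/4})$. Denote the new values by $a_j'$. Then $a_1'-a_2'\ge\delta a_1^{3/4}/4$, and
$$V/v^2\le\kappa\big[-(a_1'-a_2')^2+2a_3'(a_1'+a_2')\big]\le-\frac{\kappa\delta^2}{32}a_1^{3/2}$$
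for $K$ large in terms of $\delta$. Enlarging $K=K(\delta)$ if necessary, we apply Theorem VI.

3. **The remaining points.** They lie in the triangle $a_1\le K$, whose sides have length $O(\log N)$. At each of them, either $a_1\le\delta$, or $\delta\le a_1\le K$ and $\log(a_1/a_2)\ge\delta K^{-1/4}$. Replacing $a_3$ by zero therefore puts $\alpha$ in a compact set of regular vectors that depends on $\delta$ but not on $N$.

   Cover this part by disjoint cells of side between $N^{-1/2}$ and $2N^{-1/2}$. Freeze each cell at one of these points. For large $N$, Theorem V applies with $M=N^{1/4}$ and $\omega=O(N^{-1/2})$. The total cost is
$$O\big((L^3N^{-s/4}+LN^{-1/2})\log^2N\big)=o(1).$$

For fixed $\delta$, we have obtained $\mathcal J_X(\psi)=o(1)\|\psi\|^2$ at a cost of at most $C\delta(1+|\log\delta|)+o(1)$. Let $\delta\to0$, choosing a sufficiently large admissible $N$ for each $\delta$. Theorem IV completes the proof. $\square$

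## 8 Conclusion

The proofs rest on three facts.

1. Over suitable ranges of the volume, the anisotropy shifts have the joint distribution of independent random phases.
2. With high probability, these phases make the local Green function decay faster than the coefficients of $\Theta$ grow.
3. The exceptional phases, the cell boundaries and the Bianchi IX channels can be removed at an arbitrarily small cost in von Neumann dimension.

We add three remarks.

- On the sectors covered by Theorems VII, IX and X, Eq. (1) needs no boundary condition at infinite volume. On the spectral subspace $\Theta>0$, the conserved positive-definite inner product of [19, 20],
$$\tfrac12\big(\langle\Psi_1,\Theta^{1/2}\Psi_2\rangle+\langle\partial_T\Psi_1,\Theta^{-1/2}\partial_T\Psi_2\rangle\big),$$
is thus fixed by the difference equation. This includes $\Lambda>0$, in contrast with the isotropic model [3].

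- For $\Lambda=0$, the classical solutions have $\log v$ linear in $T$. By Theorem VIII, no normalizable Bianchi I state follows this law for all times. Semiclassical behaviour over a long finite interval is not excluded. The projection onto the isotropic model [5] is consistent with this, since it evaluates a state at the trivial character of $\Gamma$, which has Haar measure zero.

- For types II and IX, the trace integrates over sectors and cannot detect a null set of them. Essential self-adjointness on every sector of these two models remains open.
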